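\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\N}{\mathcal{N}}
\newcommand{\gK}{g^{\mathrm{c}}}
\newcommand{\Wmp}{W^{*,\mathrm{mp}}}
\newcommand{\Bmp}{B^{*,\mathrm{mp}}}

\title{\bfseries Short Proofs for Network Design under Node Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A planner must pay for links without knowing which nodes will fail. Lombardi, Ciardiello, and Liu show that a best complete multipartite network on $n$ nodes can be found in $O(n^4)$ operations, by first computing the highest benefit at every link count. We show that this intermediate step is unnecessary. Welfare, including link costs, is a sum over cells, so a recursion in one variable solves the problem in $O(n^2)$ operations. The same few lines give their theorem on the benefit frontier in full. A second proof uses no recursion at all. Moving a single node shows that, in every optimum, the cells other than the smallest differ in size by at most one. This leaves at most $1+n\ln n$ candidates, and yields optimal networks for all link costs together in $O(n\log n)$ operations.
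\end{abstract}

\section{Introduction}

A link that looks redundant when every node operates may become valuable once an intermediary fails. A planner who buys links in advance must therefore decide how much redundancy to pay for.

\citet{LCL2026}, henceforth LCL, study this decision in the connections model of \citet{JW1996} with independent node failures. The result that they single out as their main contribution is that welfare can be maximized exactly over complete multipartite networks in $O(n^4)$ arithmetic operations. This is their Theorem~7, together with the conclusion drawn immediately after it. Their argument fixes the number of links, expresses this restriction as a quadratic constraint on cell sizes, computes the resulting benefit frontier by a dynamic program in two variables, and finally selects a link count.

We ask two questions about this argument. First, does the planner need the frontier? Second, does the planner need dynamic programming? The answer to both is no.

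\paragraph{Contribution of the paper.}
We give two independent proofs of the design result, and we shorten the proofs of three other results of LCL. Everything is derived from the definition of the model.

\textbf{Exact design.}
A node's payoff depends only on $n$ and on the size of its own cell. If each link cost is left with the node that pays it, there is no reason to count links, and the problem becomes that of cutting a rod of length $n$ into priced pieces. The quadratic constraint, the second state variable, and the final search over link counts all disappear (Theorem~\ref{thm:main}(i)). To cover the whole of LCL's theorem, we also prove its statements about the frontier (Theorem~\ref{thm:main}(ii)). Those statements specify a particular recursion, which we verify by the same standard step as LCL. We claim no new idea for that verification. The simplification is that the design result no longer rests on it.

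\textbf{Design without recursion.}
If the largest cell exceeds the second smallest by two or more nodes, welfare rises when the second smallest takes a node from one of the two extreme cells (Theorem~\ref{thm:shape}). This confines all optima to an explicit list that does not depend on the parameters. It also proves, for every $n$, a pattern that is visible in the numerical examples of LCL.

\textbf{Unrestricted and stable networks.}
Counting benefits node by node also gives one-paragraph proofs of LCL's benefit-per-link bound, of their matching theorem, and of the existence of a pairwise-stable network. The design result does not use these.

\medskip
Section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:model} and~\ref{sec:classes} set out the model and the optimization problem, and Section~\ref{sec:design} contains the main results. Section~\ref{sec:further} treats the three further results, and Section~\ref{sec:conclusion} closes with open questions. Appendix~\ref{app:proofs} contains the proofs.

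\section{Related Literature}\label{sec:related}

We draw on three lines of work, concerning network formation, knapsack problems, and allocation under S-shaped returns.

The closest paper is LCL, which extends the efficiency and stability analysis of \citet{JW1996} to unreliable nodes, and to which we refer for the history of the model. We know of no other proof of its main theorem. The payoff formula behind our Lemma~\ref{lem:cells}, and its derivation, are part of LCL's Lemma~1, and the stable networks in Section~\ref{sec:further} are their construction.

The recursion in Theorem~\ref{thm:main}(i) is the classical one for the unbounded knapsack, or rod-cutting, problem \citep{Bellman1957,GG1966}. For optimization over integer partitions more generally, see \citet{OS2015}. Our observation is that the design problem already has this form.

When a divisible resource is shared among activities with the same convex-then-concave return, it is a familiar principle that all active uses but one receive equal amounts. The idea goes back at least to \citet{Ginsberg1974}, and related problems are studied by \citet{BGZ2008} and \citet{FHT2022}. Theorem~\ref{thm:shape} is an integer version of this principle. What is specific to the present model is that the welfare of a cell has the required shape for all parameter values.

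\section{The Model}\label{sec:model}

We use the model of LCL. The nodes are $\N=\{1,\dots,n\}$, where $n\ge3$. A network $g$ is a set of undirected links $ij$ between distinct nodes. It has $|g|$ links, and $d_i$ denotes the degree of node $i$. Networks that differ only by a relabeling are counted once.

\begin{assumption}[Failure]
The set $S$ of survivors contains each node independently with probability $p\in(0,1)$. We put $q=1-p$.
\end{assumption}

For $i,j\in S$, let $\operatorname{dist}_S(i,j)$ be the distance between $i$ and $j$ in the subgraph of $g$ induced by $S$. It is infinite when that subgraph contains no path between them.

\begin{definition}[Benefits, payoffs, and welfare]
Fix a decay factor $\delta\in(0,1)$ and a link cost $c>0$, and set $\delta^\infty=0$. For $i\ne j$, let
\[
v_{ij}(g)=v_{ji}(g)=\mathbb E\bigl[\mathbf 1\{i,j\in S\}\,\delta^{\operatorname{dist}_S(i,j)}\bigr].
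\]
Node $i$ has benefit $B_i(g)=\sum_{j\ne i}v_{ij}(g)$ and payoff $\Pi_i(g)=B_i(g)-c\,d_i$. Total benefit and welfare are
\[
B(g)=\sum_iB_i(g),\qquad W(g)=\sum_i\Pi_i(g)=B(g)-2c|g|.
\]
\end{definition}

\section{Complete Multipartite Networks and the Optimization Problem}\label{sec:classes}

We write $a\vdash j$ when $a=(a_1,\dots,a_r)$ is a multiset of positive integers with sum $j$. The empty multiset is the only partition of $0$.

\begin{definition}[Restricted problem]
For $a\vdash n$, the \emph{complete multipartite network} $g_a$ divides $\N$ into cells of sizes $a_1,\dots,a_r$ and links two nodes exactly when their cells differ. The restricted optimum and the restricted \emph{benefit frontier} are
\[
\Wmp(c)=\max_{a\vdash n}W(g_a),
\qquad
\Bmp(k)=\max_{a\vdash n,\ |g_a|=k}B(g_a),
\]
where $k$ ranges over the attainable link counts.
\end{definition}

For $0\le m\le n$, define
\begin{equation}\label{eq:w}
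f(m)=m(m-1)\bigl(1-q^{\,n-m}\bigr),
\qquad
w(m)=(p^2\delta-c)\,m(n-m)+p^2\delta^2f(m).
\end{equation}
The number $w(m)$ is the total payoff of a cell of size $m$, however the other nodes are divided.

\begin{lemma}[Welfare is a sum over cells]\label{lem:cells}
For every $a\vdash n$,
\begin{equation}\label{eq:cells}
W(g_a)=\sum_tw(a_t),
\qquad
2|g_a|=\sum_ta_t(n-a_t)=n^2-\sum_ta_t^2.
\end{equation}
\end{lemma}

Running times below count arithmetic operations and comparisons. All values of $f$ and $w$ can be tabulated in $O(n)$ operations.

\section{Welfare Optimality in the Restricted Class}\label{sec:design}

Section~\ref{sec:short} gives the shortest route to the design result, and Section~\ref{sec:shape} gives the route that avoids recursion.

\subsection{The Main Theorem}\label{sec:short}

By Lemma~\ref{lem:cells}, the planner divides $n$ into parts and earns $w(m)$ for each part of size $m$. It therefore suffices to choose one part at a time, with $n$ held fixed in \eqref{eq:w} throughout.

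\begin{theorem}[Exact design]\label{thm:main}
Let $n\ge3$, $p,\delta\in(0,1)$, and $c>0$.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item Define $V(0)=0$ and
\begin{equation}\label{eq:V}
V(j)=\max_{1\le m\le j}\{V(j-m)+w(m)\},\qquad 1\le j\le n.
\end{equation}
Then $\Wmp(c)=V(n)$. This value and a network attaining it can be computed in $O(n^2)$ operations and $O(n)$ space.

\item For $0\le j\le n$ and $0\le s\le n^2$, let $\Phi(j,s)$ be the largest value of $\sum_tf(a_t)$ over $a\vdash j$ with $\sum_ta_t^2=s$, where $\max\emptyset=-\infty$. Then $\Phi(0,0)=0$ and, for $j\ge1$,
\begin{equation}\label{eq:Phi}
\Phi(j,s)=\max_{1\le m\le\min\{j,\lfloor\sqrt s\rfloor\}}\{\Phi(j-m,s-m^2)+f(m)\}.
\end{equation}
Whenever $\Phi(n,s)$ is finite,
\begin{equation}\label{eq:frontier}
\Bmp\bigl(\tfrac12(n^2-s)\bigr)=p^2\delta(n^2-s)+p^2\delta^2\Phi(n,s).
\end{equation}
All values of $\Phi$ can be computed in $O(n^4)$ operations and $O(n^3)$ space.
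\end{enumerate}
\end{theorem}

Part~(i) is LCL's design result, with $n^2$ in place of $n^4$ and with $n+1$ states in place of about $n^3$. Part~(ii) is their Theorem~7. They deduce the first from the second, whereas here part~(ii) is needed only by a planner who must build a prescribed number of links.

\subsection{Design without Recursion}\label{sec:shape}

The function $w$ is a quadratic minus the term $p^2\delta^2m(m-1)q^{\,n-m}$, which is the loss from the event that every node outside the cell fails. This term makes the marginal value $w(m+1)-w(m)$ strictly concave in $m$. A strictly concave sequence cannot be smallest in the interior of an interval, and this determines the shape of an optimum.

\begin{theorem}[Shape of optimal networks]\label{thm:shape}
Suppose that $g_a$ attains $\Wmp(c)$, where $a_1\le\dots\le a_r$ and $r\ge2$. Then $a_r\le a_2+1$.
\end{theorem}

An optimum is thus determined by its number of cells and the size of its smallest cell.

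\begin{definition}[Candidate list]\label{def:list}
The list $\mathcal L_n$ consists of the empty network and one network for each pair of integers $(r,b)$ with $2\le r\le n$ and $1\le b\le n/r$. That network has one cell of size $b$, and its other $n-b$ nodes are divided as evenly as possible among $r-1$ cells.
\end{definition}

\begin{corollary}\label{cor:list}
The list $\mathcal L_n$ has at most $1+n\ln n$ members, and it contains every restricted optimum for all $p$, $\delta$, and $c$. A restricted optimum and its welfare can be found in $O(n\log n)$ operations. For given $p$ and $\delta$, the same number of operations yields the upper concave envelope of the frontier, a network at each of its vertices, and all costs at which the optimum switches.
\end{corollary}

For $n=30$ the list has $82$ members, out of $5{,}604$ partitions. For $n=300$ it has $1{,}468$, out of about $9.3\times10^{15}$. At $n=100$, LCL report optimal networks with cell sizes $(33,33,34)$, $(20,40,40)$, and $(2,49,49)$. Theorem~\ref{thm:shape} explains why only one cell departs from the others, and why that cell is the smallest.

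\section{Unrestricted Optimality and Pairwise Stability}\label{sec:further}

The three propositions of this section are due to LCL. They are, respectively, their Theorem~1, their Theorem~4, and the existence assertion of their Theorem~9. We obtain the first by charging each indirect connection of a node to a link that does not touch that node.

\begin{proposition}[Benefit per link]\label{prop:perlink}
Every nonempty network satisfies
\[
B(g)\le|g|\bigl[2p^2\delta+(n-2)p^3\delta^2\bigr],
\]
and the star $g_{(1,n-1)}$ is the only one that attains the bound.
\end{proposition}

The other two follow from the fact that a node reaches nobody when all its neighbors fail. Define the strictly decreasing function
\[
\gamma(d)=p^2\delta-p^2\delta^2(1-q^{\,d}).
\]

\begin{lemma}[Value of a missing link]\label{lem:pair}
If $i\ne j$ and $ij\notin g$, then $p^2\delta-v_{ij}(g)\ge\gamma(d_i)$. Equality holds when $g$ is complete multipartite.
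\end{lemma}

\begin{proposition}[Matchings]\label{prop:matching}
At the cost $c_{\mathrm{low}}=\gamma(n-2)$, a network maximizes welfare among all networks if and only if no two of its missing links share a node.
\end{proposition}

A network is \emph{pairwise stable} if no node strictly gains by deleting one of its links, and no missing link would make one endpoint strictly and the other weakly better off \citep{JW1996}. For $1\le\eta\le n$, the \emph{quotient network} $g_{[\eta]}$ is the complete multipartite network with $\lfloor n/\eta\rfloor$ cells of size $\eta$ and one further cell holding any remaining nodes.

\begin{proposition}[Existence]\label{prop:stable}
Let $\eta$ be the largest integer in $\{2,\dots,n\}$ with $\gamma(n-\eta)\le c$, and let $\eta=1$ if there is none. Then $g_{[\eta]}$ is pairwise stable.
\end{proposition}

\section{Concluding Remarks}\label{sec:conclusion}

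Once costs and benefits are assigned to cells together, optimal multipartite design is a one-dimensional problem whose solutions have an explicit form. Two questions are left open.

\medskip\noindent
\emph{A prescribed number of links.}
Moving a node between cells generally changes the link count, so Theorem~\ref{thm:shape} does not describe frontier points strictly below the envelope. For those points we have not improved on $O(n^4)$ operations.

\medskip\noindent
\emph{Dependent failures.}
Welfare remains a sum over cells under any exchangeable survival distribution, so \eqref{eq:V} still applies with a different $w$. It would be useful to know which such distributions preserve the concavity behind Theorem~\ref{thm:shape}.

\appendix
\section{Proofs}\label{app:proofs}

\subsection*{Proofs for Section \ref{sec:classes}}

\begin{proof}[Proof of Lemma \ref{lem:cells}]
A node in a cell of size $m$ has $n-m$ neighbors, each contributing $p^2\delta-c$ to its payoff. Each of the other $m-1$ nodes in its cell gives it $\delta^2$ if both survive together with some node outside the cell, and nothing otherwise. That event has probability $p^2(1-q^{\,n-m})$. The node's payoff is therefore $w(m)/m$. Summing payoffs and degrees over all nodes gives \eqref{eq:cells}.
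\end{proof}

\subsection*{Proofs for Section \ref{sec:design}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $j\ge1$, the partitions of $j$ are exactly those obtained by adjoining a part $m\in\{1,\dots,j\}$ to a partition of $j-m$.

(i) The new part adds $w(m)$ to $\sum_tw(a_t)$. By induction, $V(j)=\max_{a\vdash j}\sum_tw(a_t)$, so $V(n)=\Wmp(c)$ by \eqref{eq:cells}. There are $n$ maxima of at most $n$ terms each. Recording a maximizer for each $j$ and tracing back from $j=n$ gives the cells.

(ii) The new part adds $m^2$ to $\sum_ta_t^2$ and $f(m)$ to $\sum_tf(a_t)$, which gives \eqref{eq:Phi}. There are $O(n^3)$ maxima of at most $n$ terms each. By \eqref{eq:w} and \eqref{eq:cells}, $g_a$ has $\frac12(n^2-s)$ links exactly when $\sum_ta_t^2=s$, and then $B(g_a)=p^2\delta(n^2-s)+p^2\delta^2\sum_tf(a_t)$. Maximizing gives \eqref{eq:frontier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
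Write $\Delta u(m)=u(m+1)-u(m)$. For any sequence $P$,
\[
\Delta\bigl[q^{\,n-m}P(m)\bigr]=q^{\,n-m-1}(p+\Delta)P(m).
\]
Apply this three times, starting from $P(m)=m(m-1)$. Since $\Delta^3$ annihilates quadratics,
\[
\Delta^3w(m)=-p^2\delta^2q^{\,n-m-3}\bigl[p^3m(m-1)+6p^2m+6p\bigr]<0,
\qquad 0\le m\le n-3.
\]
Hence $\Delta w$ is strictly concave on $\{0,\dots,n-1\}$.

Suppose that $a_r\ge a_2+2$. Then $r\ge3$ and $a_1-1<a_2<a_r-1$, so strict concavity gives
\[
\Delta w(a_2)>\Delta w(a_t-1)\qquad\text{for some }t\in\{1,r\}.
\]
Move one node from cell $t$ to cell $2$, discarding cell $t$ if it becomes empty. By \eqref{eq:cells} and $w(0)=0$, welfare changes by $\Delta w(a_2)-\Delta w(a_t-1)>0$, contradicting optimality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
A network with one cell is empty, and the smallest of $r$ cells has size at most $n/r$. Theorem~\ref{thm:shape} therefore places every optimum in $\mathcal L_n$, and
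\[
|\mathcal L_n|=1+\sum_{r=2}^n\lfloor n/r\rfloor\le1+n\ln n.
\]
Write $n-b=(r-1)h+e$ with $0\le e<r-1$. The candidate $(r,b)$ has welfare
\[
w(b)+(r-1-e)\,w(h)+e\,w(h+1),
\]
which takes $O(1)$ operations to evaluate. Scanning the list thus finds an optimum in $O(n\log n)$ operations.

The point $(|g|,B(g))$ of each candidate is likewise obtained in $O(1)$ operations. Every vertex of the envelope maximizes $B(g_a)-2c|g_a|$ for some real $c$, and the proof of Theorem~\ref{thm:shape} does not use the sign of $c$. The candidate points therefore include all the vertices, and so they have the same envelope as the frontier. Their link counts are integers below $n^2$, so two passes of radix sort in base $n$ order them in $O(n+|\mathcal L_n|)$ operations. The upper envelope of points sorted by first coordinate is found in linear time by the usual sweep, which inserts and removes each point at most once \citep{Andrew1979}. The switching costs are half the slopes of its segments.
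\end{proof}

\subsection*{Proofs for Section \ref{sec:further}}

\begin{proof}[Proof of Proposition \ref{prop:perlink}]
Fix $S$ and $i\in S$. To each $j\in S$ with $2\le\operatorname{dist}_S(i,j)<\infty$, assign the last link of a shortest surviving path from $i$ to $j$. This link does not touch $i$, and it determines $j$ as its endpoint farther from $i$. Each such $j$ gives $i$ at most $\delta^2$. Each of the $|g|-d_i$ links not touching $i$ survives together with $i$ with probability $p^3$. Hence
\[
B_i(g)\le p^2\delta\,d_i+p^3\delta^2\bigl(|g|-d_i\bigr),
\]
and summing over $i$ gives the bound. Equality requires equality for every $i$ in the state $S=\N$, which has positive probability. Every link not touching $i$ is then assigned to a node at distance two from $i$. Thus every node reaches every link, so the nonempty network $g$ is connected. It has diameter at most two, and $|g|-d_i=n-1-d_i$. It is therefore a tree of diameter at most two, that is, a star. The star attains the bound by \eqref{eq:cells}.
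\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
Node $j$ gives $i$ at most $\delta^2$, and gives nothing unless $i$, $j$, and some neighbor of $i$ survive. Since $j$ is not a neighbor of $i$, this event has probability $p^2(1-q^{\,d_i})$. In a complete multipartite network, $i$ and $j$ have the same neighbors, so their distance on this event is exactly two.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:matching}]
Let $\gK$ be the complete network and $c=\gamma(n-2)$. A node with a missing link has degree at most $n-2$. Summing over ordered pairs of distinct nodes that are unlinked in $g$, Lemma~\ref{lem:pair} gives
\[
W(\gK)-W(g)=\sum_{(i,j)}\bigl[p^2\delta-v_{ij}(g)-c\bigr]
\ge\sum_{(i,j)}\bigl[\gamma(d_i)-\gamma(n-2)\bigr]\ge0.
\]
The last inequality is an equality exactly when no node misses two links. In that case $g$ is complete multipartite, with cells of size one or two, so the first inequality is an equality as well.
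\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Two unlinked nodes $i$ and $j$ share a cell of some size $m$ with $2\le m\le\eta$. They have the same neighbors, so linking them brings neither closer to any third node. By Lemma~\ref{lem:pair}, the benefit of each rises by $\gamma(n-m)\le\gamma(n-\eta)\le c$, and neither strictly gains.

If there is a link $ij$, then $\eta<n$, and one endpoint lies in a cell of size $\eta$. After the link is deleted, that endpoint has degree $n-\eta-1$. By Lemma~\ref{lem:pair} and the choice of $\eta$, the common value $v_{ij}=v_{ji}$ falls by at least $\gamma(n-\eta-1)>c$. Since deleting a link shortens no distance, both endpoints lose.
\end{proof}

\end{document}
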